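\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\title[Convergence rates in Zador's theorem]{Boundary corrections and optimal convergence rates in Zador's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V_n(f)$ be the least $r$th-power error with which a density $f$ on $\R^d$, $d\ge2$, can be quantized by $n$ points. Zador's theorem gives the limit of $n^{r/d}V_n(f)$. We obtain sharp rates for this convergence in every dimension, with no hypothesis on the structure of optimal quantizers. For the uniform distribution on a Lipschitz domain the remainder is $O(n^{-1/d})$. On the cube it is positive and of exact order $n^{-1/d}$ for all $n\ge1$. This holds for every $r>0$ and for a class of norms that includes all $\ell^s$ norms with $s<\infty$. The same order is attained on a smooth convex body and, for the Euclidean norm, on every space-filling convex polytope. For positive $C^{0,\alpha}$ densities with $\alpha<1/2$ the remainder is $O(n^{-\alpha/d})$, and this order is attained. For $\alpha\ge1/2$ we prove a power rate whose sharpness we leave open.
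\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $d\ge2$, an exponent $r>0$, and a norm $\|\cdot\|$ on $\R^d$. For a nonempty finite set $X$ put $d_X(x)=\min_{a\in X}\|x-a\|$. Let $f\ge0$ be a bounded Borel function with bounded support and $\int f>0$. Its $n$th quantization error is
\[
 V_n(f)=\inf\Bigl\{\int f\,d_X^r:\ \#X\le n\Bigr\}.
\]
Write $p=d/(d+r)$, $\|f\|_p=(\int f^p)^{1/p}$, and $Q=[0,1]^d$. Zador's theorem states that
\begin{equation}\label{eq:zador}
 \lim_{n\to\infty}n^{r/d}V_n(f)=q\|f\|_p,
 \qquad q=\inf_{n\ge1}n^{r/d}V_n(\one_Q)\in(0,\infty).
\end{equation}
See \cite{Zador,BW}, \cite[Theorem~6.2]{GL}, and \cite{LP} for all $r>0$. Our subject is the remainder
\[
 \delta_n(f)=\frac{n^{r/d}V_n(f)}{\|f\|_p}-q,
 \qquad \delta_n(\Omega)=\delta_n(\one_\Omega).
\]
It is unchanged when $f$ is translated, dilated, or multiplied by a positive constant.

Formula \eqref{eq:zador} is the basis of high-resolution quantization theory \cite{GN}, but it does not say how large $n$ must be for the approximation to be accurate. On the line, Fort and Pag\`es \cite{FP} obtained rates for particular distributions; the lack of general results is pointed out in \cite[Remark~4.7]{Kr}. In the Euclidean plane, Fejes T\'oth's theorem \cite{FT} identifies $q$ through the regular hexagon, so that an optimal quantizer can be compared with an explicit pattern; see also \cite{Gruber,BC}. For the Euclidean norm in dimension $d\ge3$, neither $q$ nor the optimal pattern is known, and Gersho's conjecture \cite{Gersho} that the cells are asymptotically congruent is open. For the related problem of approximating smooth convex bodies by polytopes, B\"or\"oczky \cite{Bor} proved a power-saving remainder in all dimensions, with a small exponent.

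Remainders of surface order are known in several neighboring problems. They hold for the means of subadditive Euclidean functionals \cite{Alex,RY}, and Rhee \cite{Rhee} proved a matching lower bound for the planar traveling salesman problem. Alberti, Choksi, and Otto \cite{ACO} obtained such estimates for a pattern-forming energy whose minimizers are unknown. The closest result to ours is that of Cen \cite{Cen}, who found the optimal rates for planar partitions minimizing a sum of Dirichlet eigenvalues, including a positive correction on the square. Section~\ref{sec:elements} indicates which of those techniques we use.

\subsection{Remainders and optimal exponents}
Let $N_\Omega(t)$ be the least number of closed balls of radius $t$ that cover $\partial\Omega$.

\begin{theorem}[Boundary remainder]\label{thm:upper}
Let $\Omega$ be a nonempty bounded open set with $|\partial\Omega|=0$. For all sufficiently large $n$,
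\[
 |\delta_n(\Omega)|\le C_\Omega\,\frac{N_\Omega(n^{-1/d})}{n}.
\]
In particular, $\delta_n(\Omega)=O_\Omega(n^{-1/d})$ if $\Omega$ is a Lipschitz domain.
\end{theorem}

A matching lower bound needs an assumption on the norm. For the maximum norm, $k^d$ equal balls tile $Q$, and $\delta_{k^d}(Q)=0$. We impose the following condition.
\begin{itemize}
\item[(N)] For at least one coordinate hyperplane $H$, the unit ball has no $(d-1)$-dimensional face parallel to $H$.
\end{itemize}
It holds for every strictly convex norm and for the $\ell^1$ norm.

\begin{theorem}[Exact rate on the cube]\label{thm:cube}
Assume \textup{(N)}. There are $\kappa,C>0$ such that
\begin{equation}\label{eq:exact}
 \kappa n^{-1/d}\le\delta_n(Q)\le Cn^{-1/d}\qquad\text{for every }n\ge1.
\end{equation}
There is also a convex body $\Omega$ with $C^\infty$ boundary such that $\delta_n(\Omega)$ satisfies bounds of this form for all sufficiently large $n$.
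\end{theorem}

\begin{theorem}[Space-filling polytopes]\label{thm:tile}
Let the norm be Euclidean, and let $P$ be a convex polytope whose congruent copies tile $\R^d$. There are $\kappa_P,C_P>0$ such that, for all sufficiently large $n$,
\[
 \kappa_Pn^{-1/d}\le\delta_n(P)\le C_Pn^{-1/d}.
\]
\end{theorem}

The tiling need not be periodic or face-to-face. Thus the theorem covers all triangles and convex quadrilaterals, and the Voronoi cell of every lattice.

We turn to nonuniform distributions. A \emph{positive $C^{0,\alpha}$ density on $\Omega$} is a function that is $\alpha$-H\"older on $\Omega$, is bounded below there by a positive constant, and vanishes elsewhere.

\begin{theorem}[H\"older densities]\label{thm:holder}
Let $\Omega$ be a bounded Lipschitz domain and $f$ a positive $C^{0,\alpha}$ density on $\Omega$. For all sufficiently large $n$,
\[
 |\delta_n(f)|\le C_f
 \begin{cases}
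  n^{-\alpha/d},&0<\alpha<1/2,\\
  n^{-1/(2d)}\log n,&\alpha=1/2,\\
  n^{-2\alpha/((1+2\alpha)d)},&1/2<\alpha\le1.
 \end{cases}
\]
\end{theorem}

\begin{theorem}[A fixed extremal density]\label{thm:sharp}
For every bounded Lipschitz domain $\Omega$ and every $0<\alpha<1$, there is a positive $C^{0,\alpha}$ density $f$ on $\Omega$ with
\[
 \limsup_{n\to\infty}n^{\alpha/d}|\delta_n(f)|>0.
\]
If $\alpha<2/3$, it can be chosen with $\liminf_{n\to\infty} n^{\alpha/d}\delta_n(f)<0$.
\end{theorem}

The optimal exponent is therefore $1/d$ for uniform distributions on Lipschitz domains, under (N), and $\alpha/d$ for $C^{0,\alpha}$ densities with $\alpha<1/2$. We do not determine the optimal order for $\alpha\ge1/2$.

\subsection{Elements of the proofs}\label{sec:elements}
We replace the constraint $\#X\le n$ by a price for each point, as in the Lagrangian formulation of \cite{GLL}. A configuration can be cut along a surface at a cost proportional to its area, by the usual device of placing extra points on the surface \cite{GL}. Averaging over translations then bounds the energy of a set from above. The bound from below uses the comparison with a periodic array of copies from \cite{Cen}. To return to a prescribed $n$, we splice two configurations along two parallel hyperplanes.

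For the positive correction, put an optimal configuration in each tile of a tiling. Wherever the distance functions of adjacent tiles disagree on their common face, the union performs strictly better than the separate pieces. If the correction were small, the two distance functions would nearly agree, and they would still do so after one side is slid along the face. They would then be nearly constant on the face, which (N) forbids. Sliding along an interface is used in \cite{Cen} with a logarithmic cutoff in the plane, and shifts of layers are used for lattice quantizers in \cite{AA}. The passage from the cube to a smooth body follows the complement argument of \cite{Cen}.

For H\"older densities, freezing $f$ on small cubes gives only the exponent $\alpha/((1+\alpha)d)$. We show that in any configuration of nearly minimal energy, the averages of $d_X^r$ over cubes of side $\ell$ deviate from a universal value by $O(\ell^{-1/2})$ in quadratic mean. Here $\ell$ is measured in units of the point spacing. Pairing this estimate with the dyadic expansion of $f$ shows that, for $\alpha<1/2$, the smallest scale dominates. The extremal density oscillates at exactly that scale. Like the rough domains of \cite{Cen}, it is built one scale at a time.

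Sections~\ref{sec:model} and~\ref{sec:upper} prove Theorem~\ref{thm:upper}. Section~\ref{sec:positive} proves Theorems~\ref{thm:cube} and~\ref{thm:tile}, and Section~\ref{sec:holder} proves Theorems~\ref{thm:holder} and~\ref{thm:sharp}. The only result from quantization theory used in the proofs is \eqref{eq:zador}.

\section{The auxiliary energy and the universal constant}\label{sec:model}

All constants may depend on $d$, $r$, and the norm. We write $b(x,t)$ for a closed ball, and cubes in $\R^d$ have axis-parallel sides. A \emph{configuration} is a nonempty finite set. A \emph{weight} is a bounded nonnegative Borel function with bounded support.

\subsection{Scaling}
The function $t\mapsto qt^{-r/d}+t$ on $(0,\infty)$ has the unique minimizer $t_*=(rq/d)^p$. Denote its minimum by $c_*$. For a weight $w$, a configuration $X$, and a Borel set $U$, define
\begin{gather*}
 \mu_X(U)=\int_Uw\,d_X^r+\#(X\cap U),\qquad E_w(X)=\mu_X(\R^d),\\
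 G(w)=\inf_XE_w(X),\qquad B(w)=G(w)-c_*\int w^p .
\end{gather*}
When $w=\one_U$ we write $E_U$, $G(U)$, and $B(U)$. Taking unions of configurations gives
\begin{equation}\label{eq:subadd}
 B(w_1+w_2)\le B(w_1)+B(w_2)\qquad\text{if }w_1w_2=0.
\end{equation}
Both $E_w(X)$ and $\int w^p$ are invariant under
\begin{equation}\label{eq:scale}
 (w,X)\longmapsto\bigl(s^{-d-r}w(\cdot/s),\,sX\bigr),\qquad s>0.
\end{equation}

Put $f_R=f(\cdot/R)$ and $A=\int f^p$. Then $\int f_R^p=AR^d$, and $G(f_R)$ is the infimum over $n$ of
\begin{equation}\label{eq:basic}
 R^{d+r}V_n(f)+n=AR^d\bigl[(q+\delta_n(f))\,t^{-r/d}+t\bigr],
 \qquad t=\frac n{AR^d}.
\end{equation}
Define $R_n$ by $n=t_*AR_n^d$. Setting $R=R_n$ in \eqref{eq:basic} gives
\begin{equation}\label{eq:toN}
 B(f_{R_n})\le\frac d{rq}\,n\,\delta_n(f).
\end{equation}
By \eqref{eq:zador}, the sequence $\delta_n(Q)$ is nonnegative and tends to zero. Hence \eqref{eq:scale} and \eqref{eq:basic} yield
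\begin{equation}\label{eq:cubes}
 G(a\one_S)\ge c_*a^p|S|\quad\text{for all cubes $S$ and all $a>0$},
 \qquad B(LQ)=o(L^d)\quad(L\to\infty).
\end{equation}

\subsection{Holes, clusters, and cuts}
We call $X$ \emph{$K$-dense for $w$} if $d_X\le K$ on $\{w>0\}$.

\begin{lemma}[Minimizers]\label{lem:min}
Let $w\le\Lambda$ be a nonzero weight such that $\int_{b(x,1)}w\ge\lambda>0$ whenever $w(x)>0$. Then $G(w)$ is attained. Every minimizer is $K$-dense for $w$ and has at most $M$ points in any unit ball, where $K$ and $M$ depend only on $\lambda$ and $\Lambda$.
\end{lemma}
\begin{proof}
Along a minimizing sequence, $\#X$ is bounded, and $d_X$ is bounded on the support of $w$. After discarding the points that are nearest to no point of the support, we obtain a minimizer $X$ by compactness.

Suppose that $w(x)>0$ and $d_X(x)=t>2$. Adding the point $x$ costs $1$ and lowers the integral by at least $\lambda((t-1)^r-1)$. Thus $t$ is at most a constant $K\ge2$.

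If $b(z,1)$ contains $j$ points of $X$, replace them by $z$. On $\{w>0\}$ the distance can increase only inside $b(z,K+1)$, where the new distance is at most $K+1$. Therefore $j-1\le\Lambda(K+1)^r|b(0,K+1)|$.
\end{proof}

The hypothesis holds uniformly for weights lying between two positive constants on a cube of side at least $1$. The same is true on the dilates $R\Omega$, $R\ge1$, of a fixed bounded Lipschitz domain.

\begin{lemma}[Cutting]\label{lem:cut}
Let $w\le\Lambda$, let $X$ be $K$-dense for $w$, and let $U$ be a Borel set. Let $\Gamma$ be a configuration such that $d_\Gamma\le1$ at each point of $\partial U$ within distance $K$ of $\{w>0\}$. Then $Y=(X\cap U)\cup\Gamma$ is $(K+1)$-dense for $w\one_U$, and
\[
 E_{w\one_U}(Y)\le\mu_X(U)+C_{K,\Lambda}\,\#\Gamma .
\]
\end{lemma}
\begin{proof}
Take $x\in U$ with $w(x)>0$, and a nearest point $a\in X$. If $a\in U$, then $d_Y(x)\le d_X(x)$. Otherwise the segment $[x,a]$ meets $\partial U$, so $d_\Gamma(x)\le K+1$. The points of the second kind form a set of measure at most $|b(0,K+1)|\,\#\Gamma$.
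\end{proof}

\section{Boundary estimates and prescribed numbers of points}\label{sec:upper}

\subsection{The energy of an arbitrary set}
Write $N(U)=N_U(1)$.

\begin{proposition}\label{prop:set}
There are $K_0$ and $C$ such that every nonempty bounded Borel set $U$ satisfies $|B(U)|\le CN(U)$. Moreover, some configuration $X$ that is $K_0$-dense for $\one_U$ satisfies $E_U(X)\le c_*|U|+CN(U)$.
\end{proposition}
\begin{proof}
Let $Y$ minimize $E_{LQ}$. By Fubini's theorem and \eqref{eq:cubes},
\[
 \int_{\R^d}\mu_Y(U+z)\,dz=|U|\,E_{LQ}(Y)=(c_*+o(1))|U|L^d .
\]
The vectors $z$ with $U+z\subset LQ$ form a set of measure $(1-o(1))L^d$. For large $L$, one of them satisfies $\mu_Y(U+z)\le c_*|U|+1$. Lemmas~\ref{lem:min} and~\ref{lem:cut}, followed by a translation, give the required $X$.

For the lower bound, enclose $U$ in the interior of a cube. Assemble $j^d$ copies of that cube into a cube $S$, and let $W$ be the complement in $S$ of the $j^d$ copies of $U$. Then $N(W)\le j^dN(U)+O_U(j^{d-1})$. By \eqref{eq:cubes}, \eqref{eq:subadd}, and the upper bound for $W$,
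\[
 0\le B(S)\le j^dB(U)+Cj^dN(U)+O_U(j^{d-1}).
\]
Divide by $j^d$ and let $j\to\infty$.
\end{proof}

\subsection{Reaching every cardinality}
An upper bound for $B$ controls $V_n$ directly only at those $n$ that occur as sizes of good configurations. The next lemma fills the gaps between these sizes.

\begin{lemma}[Splicing]\label{lem:splice}
Let $w\le\Lambda$ have support of diameter at most $D$, where $D\ge1$. Let $X$ and $Y$ be $K$-dense for $w$, and let $m$ be an integer with $\#X\le m\le\#Y$. There is a configuration $Z$ such that
\[
 \#Z\le m+CD^{d-1},\qquad
 \int w\,d_Z^r+m\le\max\{E_w(X),E_w(Y)\}+CD^{d-1},
\]
where $C$ depends only on $K$ and $\Lambda$.
\end{lemma}
\begin{proof}
Choose a nonzero linear functional $\xi$ that is injective on $X\cup Y$. For $t\in[-\infty,\infty]$ put
\[
 H_t=\{\xi<t\},\qquad \varphi(t)=\mu_Y(H_t)-\mu_X(H_t).
\]
Fix $t_0\in\R$ with $\varphi(t_0)\ge\sup\varphi-1$. Let $U$ increase from $\varnothing$ to $\R^d$, first through the sets $H_t\setminus H_{t_0}$ with $t\ge t_0$, and then through the sets $H_t\cup H_{t_0}^c$ with $t\le t_0$. In the two stages, $\mu_Y(U)+\mu_X(U^c)$ equals
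\[
 E_w(X)+\varphi(t)-\varphi(t_0)\qquad\text{and}\qquad E_w(Y)+\varphi(t)-\varphi(t_0),
\]
respectively. It therefore never exceeds $\max\{E_w(X),E_w(Y)\}+1$.

The integer $\#(Y\cap U)+\#(X\setminus U)$ passes from $\#X$ to $\#Y$ in steps of size at most one. Choose $U$ so that it equals $m$. The boundary of $U$ lies in two hyperplanes, so the hypothesis of Lemma~\ref{lem:cut} holds with $\#\Gamma\le CD^{d-1}$. Apply that lemma to $Y$ on $U$ and to $X$ on $U^c$, and let $Z$ be the union of the two resulting configurations.
\end{proof}

\begin{proposition}\label{prop:count}
Fix $f$ and $K$, and let $\varepsilon(R)\ge1/R$ tend to zero as $R\to\infty$. Suppose that, for all large $R$ and all $s\in[R/2,2R]$, there is a configuration $X_s$ that is $K$-dense for $f_s$ and satisfies
\[
 E_{f_s}(X_s)\le c_*As^d+\varepsilon(R)R^d .
\]
Then $\delta_n(f)\le C\varepsilon(R_n)$ for all large $n$, where $C$ depends on $f$ and $K$.
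\end{proposition}
\begin{proof}
Let $R=R_n$ and $\varepsilon=\varepsilon(R)$. Since $V_j(f)>0$ for every $j$, the hypothesis forces $\#X_s\to\infty$, uniformly in $s$. Now \eqref{eq:zador}, \eqref{eq:basic}, and the uniqueness of $t_*$ give $\#X_s=(t_*+o(1))As^d$.

Let $C_1R^{d-1}$ bound the number of extra points in Lemma~\ref{lem:splice} for the weights $f_s$, and set $m=n-\lceil C_1R^{d-1}\rceil$. For large $n$ we have $\#X_{R/2}<m<\#X_{2R}$. Subdividing $[R/2,2R]$ into steps of length at most one, we find $s<s'\le s+1$ with $\#X_s\le m\le\#X_{s'}$.

The configuration $Y=(s/s')X_{s'}$ is $K$-dense for $f_s$, and
\[
 E_{f_s}(Y)\le E_{f_{s'}}(X_{s'})\le c_*As^d+C\varepsilon R^d .
\]
Splicing $X_s$ and $Y$ produces a configuration with at most $n$ points. Since $n-m=O(R^{d-1})$, we obtain
\[
 s^{d+r}V_n(f)+n\le c_*As^d+C\varepsilon R^d .
\]
By \eqref{eq:basic}, the left side is at least $As^d(c_*+\delta_n(f)t^{-r/d})$, where $t=n/(As^d)$ lies in $[2^{-d}t_*,2^dt_*]$. The claim follows.
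\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $N(R\Omega)=N_\Omega(1/R)$ and $N_\Omega(t/2)\le CN_\Omega(t)$. Since $\partial\Omega$ is a compact null set, $t^dN_\Omega(t)\to0$ as $t\to0$. A coordinate projection of $\partial\Omega$ contains that of $\Omega$, so $t^{d-1}N_\Omega(t)$ is bounded below by a positive constant.

Proposition~\ref{prop:set} and \eqref{eq:toN} give the lower bound for $\delta_n(\Omega)$. For the upper bound, apply Proposition~\ref{prop:count} with $\varepsilon(R)=C_\Omega R^{-d}N_\Omega(1/R)$.
\end{proof}

\section{A positive boundary correction for tiles and a smooth example}\label{sec:positive}

Throughout this section, $k=1+\max\{r,1\}$. Integrals over faces are taken with respect to $(d-1)$-dimensional measure.

\subsection{Distance functions on a common face}
Fix a convex polytope $P$ and $R\ge1$. Let $(P_i)$ be a tiling of $\R^d$ by translates of $RP$, or by congruent copies of $RP$ if the norm is Euclidean. Let $I_T$ index the tiles that meet $[-T,T]^d$. As $T\to\infty$, we have $\#I_T\asymp T^d$, and all but $O_R(T^{d-1})$ of these tiles lie inside $[-T,T]^d$.

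\begin{lemma}[Mismatch across faces]\label{lem:seam}
Let $\beta\ge0$. Suppose that, for each $i$, the configuration $X_i$ satisfies $d_{X_i}\le K$ on $P_i$ and $E_{P_i}(X_i)\le c_*|P_i|+\beta$. Then
\[
 \sum_{\substack{i,j\in I_T\\ i\ne j}}\int_{P_i\cap P_j}|d_{X_i}-d_{X_j}|^k
 \le C\beta\,\#I_T+O_R(T^{d-1}).
\]
The constant $C$ depends only on $P$ and $K$, and the error term is uniform in the choice of the $X_i$.
\end{lemma}
\begin{proof}
Let $Z=\bigcup_{i\in I_T}X_i$. By \eqref{eq:cubes},
\[
 \sum_{i\in I_T}\Bigl(\int_{P_i}d_Z^r+\#X_i\Bigr)\ge c_*(2T)^d .
\]
Subtracting this from the sum of the energy bounds gives
\begin{equation}\label{eq:gain}
 \sum_{i\in I_T}\int_{P_i}(d_{X_i}^r-d_Z^r)\le\beta\,\#I_T+O_R(T^{d-1}).
\end{equation}

The function $\psi_i=d_{X_i}-d_Z$ is $2$-Lipschitz, and $0\le\psi_i\le K$ on $P_i$. The integrand in \eqref{eq:gain} is at least $\psi_i^r$ if $r\ge1$, and at least $rK^{r-1}\psi_i$ if $r<1$. The $W^{1,1}$ trace inequality holds on $RP$ with a constant independent of $R\ge1$. Consequently,
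\[
 \int_{\partial P_i}\psi_i^k
 \le C\int_{P_i}\bigl(\psi_i^k+|\nabla(\psi_i^k)|\bigr)
 \le C\int_{P_i}\psi_i^{k-1}
 \le C\int_{P_i}(d_{X_i}^r-d_Z^r).
\]
On $P_i\cap P_j$ we have $|d_{X_i}-d_{X_j}|^k=|\psi_i-\psi_j|^k\le\psi_i^k+\psi_j^k$. A point that lies on no face of dimension at most $d-2$ belongs to at most two tiles. Summing and using \eqref{eq:gain} proves the lemma.
\end{proof}

\begin{lemma}[Oscillation along a hyperplane]\label{lem:osc}
Suppose that the unit ball has no $(d-1)$-dimensional face parallel to $\{x_d=0\}$. Given $K$ and $M$, there is $\gamma>0$ with the following property. If $F$ is a translate of $[0,1]^{d-1}\times\{0\}$, if $d_X\le K$ on $F$, and if $X$ has at most $M$ points in any unit ball, then
\[
 \int_F\int_F|d_X(y)-d_X(y')|^k\,dy\,dy'\ge\gamma .
\]
\end{lemma}
\begin{proof}
By translation we may fix $F$. Only the points of $X$ within distance $K$ of $F$ matter, and there are at most $M'$ of them, where $M'$ depends on $K$ and $M$. List them with repetitions as an $M'$-tuple. The double integral is a continuous function on a compact set of such tuples, so it suffices to show that it never vanishes.

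If it vanished, $d_X$ would equal a constant $\rho$ on $F$, and $\rho>0$ because $F$ is infinite. Finitely many spheres of radius $\rho$ would then cover $F$. Since these spheres are closed, one of them would contain a nonempty relatively open subset of $F$. This contradicts the hypothesis on the norm.
\end{proof}

\subsection{The cube}
\begin{proposition}\label{prop:cube}
Assume \textup{(N)}. There is $\sigma>0$ such that $B(RQ)\ge\sigma R^{d-1}$ for all $R\ge1$.
\end{proposition}
\begin{proof}
Relabel the coordinates so that $H=\{x_d=0\}$. Let $X$ minimize $E_{RQ}$, and put $\beta=B(RQ)\ge0$. For $y\in[0,R)^{d-1}$ set
\[
 u(y)=d_X(y,R),\qquad v(y)=d_X(y,0).
\]
Extend $u$ and $v$ periodically, and let $\|\cdot\|_{L^k}$ denote the norm over one period.

For any $s\in\R^{d-1}$, the cubes $RQ+(Rz+js,jR)$, with $z\in\mathbb Z^{d-1}$ and $j\in\mathbb Z$, tile $\R^d$. Give each cube the corresponding translate of $X$. On every top face, the difference of the two distance functions is $u(y)-v(y-s)$. Lemma~\ref{lem:seam}, after division by $\#I_T$ and passage to the limit, gives
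\[
 \|u-v(\cdot-s)\|_{L^k}^k\le C\beta .
\]
Comparing this with the case $s=0$, we find $\|v-v(\cdot-s)\|_{L^k}^k\le C\beta$.

Integrate over $s\in[-1,1]^{d-1}$. The bottom face contains $\lfloor R\rfloor^{d-1}$ unit $(d-1)$-cubes with disjoint relative interiors. By Lemmas~\ref{lem:min} and~\ref{lem:osc}, each contributes at least $\gamma$. Hence $\gamma\lfloor R\rfloor^{d-1}\le C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
For large $n$, \eqref{eq:exact} follows from Proposition~\ref{prop:cube}, \eqref{eq:toN}, and Theorem~\ref{thm:upper}. Repeating a configuration in $j^d$ subcubes gives $\delta_n(Q)\ge\delta_{nj^d}(Q)$ for every $j$. Thus $\delta_n(Q)>0$ for all $n$, and changing the constants covers the remaining values of $n$.

For the smooth example, work in $S=[-1,1]^d$ and fix $0<\epsilon<1/2$. Choose an even convex function $\phi\in C^\infty(\R)$ that vanishes on $[-1+\epsilon,1-\epsilon]$ and satisfies $\phi(1)=1$. Then
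\[
 \Omega=\Bigl\{x:\sum_i\phi(x_i)\le1\Bigr\}
\]
is a convex body in $S$ with smooth boundary. Every point of $U=S\setminus\Omega$ has at least two coordinates of modulus greater than $1-\epsilon$. Hence $U$ is the union of $2d(d-1)$ sets $\Pi\setminus\Omega$, where each $\Pi$ is a box with two sides of length $\epsilon$ and all other sides of length $2$.

The boundary of $\Pi\setminus\Omega$ is contained in $\partial\Pi\cup\partial(\Pi\cap\Omega)$. The second of these sets is the image of the first under the Euclidean nearest-point projection onto $\Pi\cap\Omega$, which does not increase Euclidean distances. It follows that $N(RU)\le C\epsilon R^{d-1}$ for $R\ge1/\epsilon$, with $C$ independent of $\epsilon$. By \eqref{eq:subadd} and Propositions~\ref{prop:set} and~\ref{prop:cube},
\[
 B(R\Omega)\ge B(RS)-B(RU)\ge(\sigma-C\epsilon)R^{d-1}.
\]
Choose $\epsilon$ with $C\epsilon\le\sigma/2$, and apply \eqref{eq:toN} and Theorem~\ref{thm:upper}.
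\end{proof}

\subsection{General tiles}
A general tiling has no layers that can be shifted. Instead, we slide the configuration within a single tile.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
After a rigid motion, $P\cap b(0,3\rho)=\{x_d\le0\}\cap b(0,3\rho)$ for some $\rho>0$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in the interior of $b(0,3\rho)$ and equal to one on $b(0,2\rho)$. Let $R$ be large, and let $X$ minimize $E_{RP}$. For $s\in[-1,1]^{d-1}\times\{0\}$ put
\[
 \Phi_s(x)=x+\chi(x/R)s,\qquad X^s=\Phi_s(X).
\]
The map $\Phi_s$ is a diffeomorphism that preserves $x_d$ and is the identity outside $b(0,3\rho R)$. It therefore maps $RP$ onto itself. If $K$ is the constant of Lemma~\ref{lem:min}, then $d_{X^s}\le K+\sqrt d$ on $RP$.

\emph{Cost of the deformation.} Let $a(x)\in X$ be a nearest point to $x$. Changing variables gives
\[
 \int_{RP}d_{X^s}^r\le\int_{RP}\|\Phi_s(x)-\Phi_s(a(x))\|^r\det D\Phi_s(x)\,dx .
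\]
Here $\Phi_s(x)-\Phi_s(a(x))=x-a(x)+\tau(x)s$, where $\tau$ is independent of $s$ and $|\tau|\le Cd_X/R$. Also $\det D\Phi_s=1+R^{-1}s\cdot(\nabla\chi)(x/R)$. The integrand thus has the form $d_X^r\,(1+\zeta(x)\cdot s+O(R^{-2}))$. The linear terms cancel between $s$ and $-s$, so
\[
 E_{RP}(X^s)+E_{RP}(X^{-s})\le2E_{RP}(X)+CR^{d-2}.
\]
Since $E_{RP}(X^{-s})\ge E_{RP}(X)$, both $X$ and $X^s$ have energy at most $c_*|RP|+\beta$, where
\[
 \beta=\max\{B(RP),0\}+CR^{d-2}.
\]

\emph{Comparison on a face.} Let $D=b(0,\rho R)\cap\{x_d=0\}$. All points of $X$ in $b(0,2\rho R)$ are translated by $s$. Hence $d_{X^s}(y)=d_X(y-s)$ for $y\in D$ when $R$ is large.

Fix a rigid motion from $RP$ onto each tile. Assign to the tiles, independently, the image of $X$ or of $X^s$, each with probability $1/2$. Consider a point of the copy of $D$ in $\partial P_i$, corresponding to $y\in D$. It also lies in some other tile $P_j$. At this point $d_{X_i}$ equals $d_X(y)$ or $d_X(y-s)$, independently of $d_{X_j}$. By convexity,
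\[
 \mathbb E\,|d_{X_i}-d_{X_j}|^k\ge2^{-k}|d_X(y)-d_X(y-s)|^k .
\]
Take expectations in Lemma~\ref{lem:seam}, divide by $\#I_T$, and let $T\to\infty$. This gives
\[
 \int_D|d_X(y)-d_X(y-s)|^k\,dy\le C\beta .
\]
Integration over $s$ and Lemma~\ref{lem:osc} show that $R^{d-1}\le C\beta$. Thus $B(RP)\ge\sigma_PR^{d-1}$ for large $R$, with $\sigma_P>0$. The theorem now follows from \eqref{eq:toN} and Theorem~\ref{thm:upper}.
\end{proof}

\section{Optimal rates for H\"older densities}\label{sec:holder}

In this section cubes are half-open, and constants may also depend on $\alpha$.

\subsection{Equidistribution of the distortion}
\begin{lemma}\label{lem:equi}
Let $S$ be a cube, and suppose that $d_X\le K$ on $S$. Set $\omega=E_S(X)/|S|-c_*$, so that $\omega\ge0$. Divide $S$ into cubes $T$ of side $\ell\ge1$, and let $e_T$ be the mean of $d_X^r$ over $T$. Then
\[
 \sum_T\frac{|T|}{|S|}\,(e_T-pc_*)^2\le C_K\bigl(\omega+\ell^{-1}\bigr).
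\]
\end{lemma}
\begin{proof}
Let $|t|\le1/2$. Apply Lemma~\ref{lem:cut} with the weight $(1+t)\one_S$ and the set $T$. Together with \eqref{eq:cubes}, it gives
\[
 (1+t)e_T+\frac{\#(X\cap T)}{|T|}+\frac C\ell
 \ge c_*(1+t)^p\ge c_*+pc_*t-C_0t^2 .
\]
Take $t=\theta(pc_*-e_T)$. Since $0\le e_T\le K^r$, we can fix $\theta=\theta(K)>0$ so that $|t|\le1/2$ and $C_0\theta\le1/2$. Then
\[
 \frac\theta2\,(e_T-pc_*)^2\le e_T+\frac{\#(X\cap T)}{|T|}-c_*+\frac C\ell .
\]
Average over $T$.
\end{proof}

\subsection{A nearly constant weight on a cube}
For $L\ge1$ define
\[
 \Sigma_\alpha(L)=\sum_{j\ge0:\ 2^j\le L}2^{j(\alpha-1/2)} .
\]

\begin{proposition}\label{prop:block}
Let $S$ be a cube of side $L\ge1$, and let $w=(1+g)\one_S$. Suppose that $g$ vanishes at a point of $S$, that $|g(x)-g(y)|\le\epsilon\max_i|x_i-y_i|^\alpha$ on $S$, and that $\epsilon L^\alpha\le1/2$. Then
\[
 |B(w)|\le C|S|\bigl(L^{-1}+\epsilon^2L^{2\alpha}+\epsilon\,\Sigma_\alpha(L)\bigr).
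\]
\end{proposition}
\begin{proof}
Let $X$ be a minimizer of either $E_w$ or $E_S$. Lemma~\ref{lem:min} gives $d_X\le K$ on $S$ with a universal $K$. Define $\omega$ as in Lemma~\ref{lem:equi}. Since $|g|\le\epsilon L^\alpha$, expanding $(1+g)^p$ yields
\begin{equation}\label{eq:expand}
 \frac1{|S|}\Bigl(E_w(X)-c_*\int w^p\Bigr)=\omega+\mathcal I+O(\epsilon^2L^{2\alpha}),
 \qquad \mathcal I=\frac1{|S|}\int_Sg\,(d_X^r-pc_*).
\end{equation}

Put $\ell_j=2^{-j}L$ for $0\le j\le J$, where $1\le\ell_J<2$. Let $\mathcal A_j$ denote averaging over the dyadic subcubes of side $\ell_j$. Write
\[
 g=\sum_{j=0}^Jg_j+(g-\mathcal A_Jg),\qquad
 g_0=\mathcal A_0g,\qquad g_j=\mathcal A_jg-\mathcal A_{j-1}g\quad(j\ge1).
\]
The function $g_j$ is constant on the subcubes of side $\ell_j$ and satisfies $|g_j|\le C\epsilon\ell_j^\alpha$. The last term is bounded by $C\epsilon$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:equi},
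\begin{align*}
 |\mathcal I|&\le C\epsilon\sum_{j=0}^J\ell_j^\alpha\bigl(\sqrt\omega+\ell_j^{-1/2}\bigr)+C\epsilon\\
 &\le C\epsilon L^\alpha\sqrt\omega+C\epsilon\,\Sigma_\alpha(L)
 \le\omega+C\epsilon^2L^{2\alpha}+C\epsilon\,\Sigma_\alpha(L).
\end{align*}

If $X$ minimizes $E_w$, the left side of \eqref{eq:expand} equals $B(w)/|S|$. The two terms $\omega$ then cancel, which proves the lower bound. If $X$ minimizes $E_S$, then $\omega\le C/L$ by Proposition~\ref{prop:set}, and \eqref{eq:expand} proves the upper bound.
\end{proof}

\subsection{The estimate on a Lipschitz domain}
\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Constants may now depend on $f$ and $\Omega$. For large $R$, set
\[
 L=R^{2\alpha/(1+2\alpha)},\qquad
 \varepsilon(R)=L^{-1}+R^{-\alpha}\Sigma_\alpha(L).
\]
Then $(L/R)^{2\alpha}=L^{-1}$. Consider the $O((R/L)^d)$ cubes $S$ of a grid of side $L$ that meet $R\Omega$, and put $w_S=f_R\one_S$. Cutting a minimizer of $E_{f_R}$ along the grid, by Lemmas~\ref{lem:min} and~\ref{lem:cut}, gives
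\begin{equation}\label{eq:blocks}
 B(f_R)\ge\sum_SB(w_S)-CR^d/L .
\end{equation}

Suppose first that $S\subset R\Omega$. Use \eqref{eq:scale} to make the weight equal to one at the center of the cube. The dilation factor lies between two positive constants. Proposition~\ref{prop:block} then applies with $\epsilon=CR^{-\alpha}$ and gives $|B(w_S)|\le C\varepsilon(R)|S|$. By Lemma~\ref{lem:min}, a minimizer for $w_S$ is $K$-dense, with $K$ independent of $S$ and $R$.

Each remaining cube meets $\partial(R\Omega)$, so these cubes have total volume $O(LR^{d-1})$. On $U=S\cap R\Omega$, the weight lies between two constants that differ by $O((L/R)^\alpha)$. Since $E_w$ is monotone in $w$, Proposition~\ref{prop:set} and \eqref{eq:scale} give
\[
 |B(w_S)|\le CN(U)+C(L/R)^\alpha|U| .
\]
They also provide a $K$-dense configuration realizing the upper bound. The sum of $N(U)$ over these cubes is $O(R^d/L)$. The second terms add up to $O(R^d(L/R)^{1+\alpha})$, which is $O(R^d/L)$ because $\alpha\le1$.

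It follows from \eqref{eq:blocks} that $B(f_R)\ge-C\varepsilon(R)R^d$. The union of the configurations chosen for the weights $w_S$ is $K$-dense for $f_R$ and has energy at most $c_*AR^d+C\varepsilon(R)R^d$. Finally, $\varepsilon(R)$ is comparable to
\[
 R^{-\alpha},\qquad R^{-1/2}\log R,\qquad R^{-2\alpha/(1+2\alpha)}
\]
for $\alpha<1/2$, $\alpha=1/2$, and $\alpha>1/2$, respectively. The theorem follows from \eqref{eq:toN} and Proposition~\ref{prop:count}.
\end{proof}

\subsection{Choosing the scales and fixing the density}
We add mass close to the points of an optimal configuration. This raises the Zador prediction by more than it raises the actual error.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\delta_n(h)=o(n^{-\alpha/d})$ for every positive Lipschitz density $h$ on $\Omega$. For $\alpha<2/3$ this holds by Theorem~\ref{thm:holder}. For $\alpha\ge2/3$, a density violating it already has the required property. By \eqref{eq:toN}, every such $h$ then satisfies
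\begin{equation}\label{eq:prefix}
 \liminf_{R\to\infty}R^{\alpha-d}B(h_R)\le0 .
\end{equation}

Put $a_0=pc_*2^{p-2}$, and fix $\eta\in(0,1]$ with $\eta^r\le a_0$. Let $w$ be any weight that lies between $1$ and $2$ on $R\Omega$ and vanishes elsewhere. By Lemma~\ref{lem:min}, a minimizer $X$ of $E_w$ is $K$-dense, with $K$ depending only on $\Omega$. For large $R$, the set $R\Omega$ contains at least a fixed multiple of $R^d$ disjoint balls of radius $K+1$. Each of them contains a ball $b(a,\eta)$ with $a\in X$. Hence there is $\gamma=\gamma(\Omega)>0$ such that, for all large $R$,
\begin{equation}\label{eq:bumps}
 \#X\ge\gamma R^d,\qquad \int_{R\Omega}(\eta-d_X)_+\ge\gamma R^d .
\end{equation}

Start with $h^{(0)}=\one_\Omega$ and $\rho_0=1$. Suppose that $h^{(j-1)}$ is Lipschitz on $\Omega$ and takes values in $[1,2]$ there. By \eqref{eq:prefix}, we can choose $\rho_j\ge2\rho_{j-1}$ so large that \eqref{eq:bumps} holds for $R=\rho_j$ and
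\[
 \rho_j^{-\alpha}\le\frac{2^{-j}}{\rho_{j-1}},\qquad
 B(w_j)\le\frac{\rho_j^{d-\alpha}}j,
 \qquad\text{where }w_j=h^{(j-1)}(\cdot/\rho_j).
\]
Let $X_j$ minimize $E_{w_j}$, and define
\[
 g_j=(\eta-d_{X_j})_+,\qquad
 h^{(j)}(x)=h^{(j-1)}(x)+\rho_j^{-\alpha}g_j(\rho_jx)\one_\Omega(x).
\]
The increment is Lipschitz on $\Omega$ and is at most $2^{-j}$, so the construction can be continued. The functions $h^{(j)}$ converge uniformly to a function $f$ with $1\le f\le2$ on $\Omega$, and $0\le f-h^{(j)}\le1/\rho_j$. For $x,y\in\Omega$,
\[
 |f(x)-f(y)|\le\sum_j\rho_j^{-\alpha}\min\{1,\rho_j\|x-y\|\}\le C\|x-y\|^\alpha ,
\]
because $\rho_j\ge2\rho_{j-1}$ and $0<\alpha<1$. Thus $f$ is a positive $C^{0,\alpha}$ density on $\Omega$.

Now let $R=\rho_j$. We have $d_{X_j}^r\le a_0$ wherever $g_j>0$, and the derivative of $t\mapsto c_*t^p$ is at least $2a_0$ on $[1,2]$. Therefore
\begin{align*}
 E_{f_R}(X_j)&\le E_{w_j}(X_j)+a_0R^{-\alpha}\int_{R\Omega}g_j+K^r|\Omega|R^{d-1},\\
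 c_*\int f_R^p&\ge c_*\int w_j^p+2a_0R^{-\alpha}\int_{R\Omega}g_j .
\end{align*}
Subtract, and use \eqref{eq:bumps}. For all large $j$,
\[
 E_{f_R}(X_j)\le c_*AR^d-\tfrac12a_0\gamma R^{d-\alpha}.
\]
The integer $n_j=\#X_j$ therefore lies between $\gamma R^d$ and $c_*AR^d$. By \eqref{eq:basic},
\[
 E_{f_R}(X_j)\ge AR^d\bigl(c_*+\delta_{n_j}(f)\,t^{-r/d}\bigr),\qquad t=\frac{n_j}{AR^d}.
\]
Hence $\delta_{n_j}(f)\le-\kappa n_j^{-\alpha/d}$ for all large $j$, with $\kappa>0$ independent of $j$.
\end{proof}

\subsection{Further questions}
Our positive lower bounds rely on a tiling. We do not know the sign of $\delta_n$ for a Euclidean ball in dimension $d\ge3$, or whether $n^{1/d}\delta_n(Q)$ converges under (N). For $\alpha=1/2$, Theorems~\ref{thm:holder} and~\ref{thm:sharp} differ by a logarithm. For $1/2<\alpha<1$, they place the optimal exponent between $2\alpha/((1+2\alpha)d)$ and $\alpha/d$. Closing this gap appears to require information on how cheaply two optimal patterns of slightly different densities can be joined.

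\begin{thebibliography}{99}

\bibitem{AA}
E. Agrell and B. Allen,
\emph{On the best lattice quantizers},
IEEE Trans. Inform. Theory \textbf{69} (2023), 7650--7658.

\bibitem{ACO}
G. Alberti, R. Choksi, and F. Otto,
\emph{Uniform energy distribution for an isoperimetric problem with long-range interactions},
J. Amer. Math. Soc. \textbf{22} (2009), 569--605.

\bibitem{Alex}
K.~S. Alexander,
\emph{Rates of convergence of means for distance-minimizing subadditive Euclidean functionals},
Ann. Appl. Probab. \textbf{4} (1994), 902--922.

\bibitem{Bor}
K. B\"or\"oczky, Jr.,
\emph{The error of polytopal approximation with respect to the symmetric difference metric and the $L_p$ metric},
Israel J. Math. \textbf{117} (2000), 1--28.

\bibitem{BC}
D.~P. Bourne and R. Cristoferi,
\emph{Asymptotic optimality of the triangular lattice for a class of optimal location problems},
Comm. Math. Phys. \textbf{387} (2021), 1549--1602.

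\bibitem{BW}
J.~A. Bucklew and G.~L. Wise,
\emph{Multidimensional asymptotic quantization theory with $r$th power distortion measures},
IEEE Trans. Inform. Theory \textbf{28} (1982), 239--247.

\bibitem{Cen}
Y. Cen,
\emph{Boundary remainders and optimal convergence rates for planar spectral partitions},
arXiv preprint, November 2026.

\bibitem{FT}
L. Fejes T\'oth,
\emph{Lagerungen in der Ebene, auf der Kugel und im Raum},
Springer, Berlin, 1953.

\bibitem{FP}
J.-C. Fort and G. Pag\`es,
\emph{Asymptotics of optimal quantizers for some scalar distributions},
J. Comput. Appl. Math. \textbf{146} (2002), 253--275.

\bibitem{Gersho}
A. Gersho,
\emph{Asymptotically optimal block quantization},
IEEE Trans. Inform. Theory \textbf{25} (1979), 373--380.

\bibitem{GL}
S. Graf and H. Luschgy,
\emph{Foundations of Quantization for Probability Distributions},
Lecture Notes in Mathematics 1730, Springer, Berlin, 2000.

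\bibitem{GLL}
R.~M. Gray, T. Linder, and J. Li,
\emph{A Lagrangian formulation of Zador's entropy-constrained quantization theorem},
IEEE Trans. Inform. Theory \textbf{48} (2002), 695--707.

\bibitem{GN}
R.~M. Gray and D.~L. Neuhoff,
\emph{Quantization},
IEEE Trans. Inform. Theory \textbf{44} (1998), 2325--2383.

\bibitem{Gruber}
P.~M. Gruber,
\emph{Optimum quantization and its applications},
Adv. Math. \textbf{186} (2004), 456--497.

\bibitem{Kr}
W. Kreitmeier,
\emph{Asymptotic optimality of scalar Gersho quantizers},
arXiv:1203.4139.

\bibitem{LP}
H. Luschgy and G. Pag\`es,
\emph{Marginal and Functional Quantization of Stochastic Processes},
Springer, Cham, 2023.

\bibitem{RY}
C. Redmond and J.~E. Yukich,
\emph{Limit theorems and rates of convergence for Euclidean functionals},
Ann. Appl. Probab. \textbf{4} (1994), 1057--1073.

\bibitem{Rhee}
W.~T. Rhee,
\emph{Boundary effects in the traveling salesperson problem},
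Oper. Res. Lett. \textbf{16} (1994), 19--25.

\bibitem{Zador}
P.~L. Zador,
\emph{Asymptotic quantization error of continuous signals and the quantization dimension},
IEEE Trans. Inform. Theory \textbf{28} (1982), 139--149.

\end{thebibliography}
\end{document}
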